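# An elementary proof of global regularity for the monotone Prandtl equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Lei and Yuan proved that the unsteady Prandtl equation with monotone data has a unique global classical solution, smooth up to the wall. We give a short, self-contained proof under slightly weaker hypotheses. It also yields their theorems on the smoothing and well-posedness of weak solutions. The tools are energy estimates, difference quotients and explicit barriers. No fundamental solution, Fourier analysis, singular integral or local existence theory is used.

## 1. Introduction

### 1.1. The problem and previous results

The Prandtl problem with constant outer flow, for $t,x,Y\ge0$, is
$$
\begin{gathered}
\mathcal R[u]:=u_t+uu_x+Vu_Y-u_{YY}=0,\qquad V=-\int_0^Yu_x\,dY',\\
u|_{Y=0}=0,\qquad \lim_{Y\to\infty}u=1,\qquad u|_{t=0}=u_0,\qquad u|_{x=0}=u_1 .
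\end{gathered}\tag{1}
$$
For data increasing in $Y$, Oleinik constructed classical solutions when either the time interval or the $x$-interval is short. Oleinik and Samokhin asked whether this restriction can be removed [OS, p. 500]. Xin and Zhang [XZ] constructed global weak solutions. Xin, Zhang and Zhao [XZZ] proved their uniqueness and interior Hölder regularity in Crocco variables.

Jia, Lei and Yuan [JLY, Theorem 1.3] answered the question by proving regularity up to the wall $Y=0$. Theirs is the only proof we know.

### 1.2. The theorem

For $0\le y<1$ put $s=1-y$ and $\ell=\log(10/s)$. In physical variables, $y$ stands for $u$. A *rate* is one of the functions
$$F(y)=s\ell^{1/2},\qquad F(y)=s^m\quad(1\le m<2).$$
We write $f\lesssim g$ if, for each $T$, $f\le C_Tg$ on $\{t,x\le T\}$. We write $f\asymp g$ if also $g\lesssim f$.

Assume that $u_0,u_1$ are the restrictions of a function $\bar u:[0,\infty)^3\to[0,1)$ with the following properties.

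* **(H1)** $\bar u|_{Y=0}=0$, and $\bar u_Y\asymp F(\bar u)$ for a rate $F$.
* **(H2)** $\bar u,\bar u_Y\in C^3$, and $\mathcal R[\bar u]=0$ at $Y=0$. On compact sets, $|\mathcal R[\bar u]|+|\partial_Y\mathcal R[\bar u]|=O(\min(t,x)^3)$.
* **(H3)** $|\partial_Y(\bar u_t/\bar u_Y)|+|\partial_Y(\bar u_x/\bar u_Y)|+|\partial_Y(\bar u_{YY}/\bar u_Y)|\lesssim1$.

**Main Theorem.** *Under (H1)–(H3), problem (1) has exactly one solution such that $u,u_t,u_x,u_Y,u_{YY}$ are continuous on $[0,\infty)^3$ and $u_Y\asymp F(u)$. It belongs to $C^\infty((0,\infty)^2\times[0,\infty))$. On each set $\{t,x\le T\}$,*
$$
\begin{gathered}
u_t,\ \ u_x,\ \ s\,\partial_Y\frac{u_t}{u_Y},\ \ s\,\partial_Y\frac{u_x}{u_Y},\ \ \frac{s\,u_{YY}^2}{\ell^2u_Y^2},\ \ \frac{s\,u_{YYY}}{\ell^2u_Y}\ \in L^\infty_tL^1_{x,Y},\\
\frac{u_{YY}^2}{s\ell^3u_Y}\in L^1_{t,x,Y}.
\end{gathered}\tag{2}
$$

These are all the conclusions of [JLY, Theorem 1.3], and our hypotheses follow from theirs. Indeed, (H1) and (H3) are part of their Assumptions 1.1. They also assume that $\partial_t^i\partial_x^j\partial_Y^k\bar u$ is continuous for $2i+2j+k\le9$, and that these derivatives satisfy the identities imposed by (1) on $\{t=0\}$, $\{x=0\}$ and $\{Y=0\}$. In particular, $\mathcal R[\bar u]$ vanishes at $Y=0$. Moreover, $\mathcal R[\bar u]$ and $\partial_Y\mathcal R[\bar u]$ are $C^3$ in $(t,x)$, and vanish with their first two $(t,x)$-derivatives on $\{t=0\}$ and $\{x=0\}$. Taylor's formula gives (H2).

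Their higher-order weighted hypothesis (B2) is not needed. They treat $m\le3/2$ and state the range $m<2$ as an expectation.

### 1.3. Crocco variables

Take $y=u$ as an independent variable and set
$$w(t,x,y)=u_Y,\qquad v=1/w,\qquad D=\partial_t+y\partial_x,\qquad \nabla=(\partial_t,\partial_x).$$
As recalled in §7, the equation becomes
$$
Dw=w^2w_{yy},\quad\text{equivalently}\quad Dv=-w_{yy}=\partial_y(w^2v_y),\qquad w_y|_{y=0}=0. \tag{3}
$$
A *weak solution* is a positive function with $w,v\in L^\infty_{\rm loc}$ and $w_y\in L^2_{\rm loc}$ such that
$$\int(vD\zeta+w_y\zeta_y)=0\tag{4}$$
for all smooth $\zeta$ vanishing near the boundary, except possibly at the wall. Put $\|g\|_*=\int_0^1|g|\,s\,dy$.

**Theorem A (smoothing).** *A weak solution on $(0,T]\times(0,X)\times[0,1)$ is smooth there. Its local $C^k$ norms are controlled by local bounds for $w$ and $1/w$.*

**Theorem B (existence and uniqueness).** *Let $w_0(x,y)$ and $w_1(t,y)$ be $C^1$ on $[0,\infty)\times[0,1)$, with $\partial_y^2w_i$ continuous. Suppose that $\partial_yw_i|_{y=0}=0$, that $w_0(0,\cdot)=w_1(0,\cdot)$, and that $F_-\lesssim w_i\lesssim F_+$ for two rates $F_\pm$. With $v_i=1/w_i$, suppose that for every $T$*
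$$
\int_0^T\big(\|\partial_xv_0\|_*+\|\partial_y^2w_0\|_*\big)dx+\int_0^T\big(\|\partial_tv_1\|_*+\|\partial_y^2w_1\|_*\big)dt<\infty. \tag{5}
$$
*Then there is exactly one weak solution on $(0,\infty)^2\times[0,1)$ with $F_-\lesssim w\lesssim F_+$ that tends in $L^1_{\rm loc}$ to $w_0$ as $t\to0$ and to $w_1$ as $x\to0$. On each set $\{t,x\le T\}$,*
$$
s\big(|\nabla v|+|w_{yy}|+\ell^{-2}vw_y^2\big)\in L^\infty_tL^1_{x,y},\qquad s^{-1}\ell^{-3}w_y^2\in L^1_{t,x,y}. \tag{6}
$$

**Theorem C (classical solutions).** *Suppose in addition that the data are restrictions of a positive $W\in C^3([0,\infty)^2\times[0,1))$ with $W_y|_{y=0}=0$ and*
$$DW-W^2W_{yy}=O(\min(t,x)^3)\quad\text{on compact sets}.$$
*Then $w,\nabla w,w_y,w_{yy}$ are continuous on $[0,\infty)^2\times[0,1)$.*

### 1.4. What is new

The contribution is the proof. It replaces each of the four main parts of [JLY].

| In [JLY] | Here |
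|---|---|
| Half-space fundamental solution, its positivity, and a weak Poincaré inequality (§§2–3) | The divergence form of (3) gives one ball where $w$ is almost constant. The nondivergence form lets a barrier carry this information to the wall (§§2–3). |
| Singular integrals and Littlewood–Paley commutator estimates (§§4–5) | Energy estimates for difference quotients (§4) |
| A regularized quasilinear problem, its global solvability, and data compatible to order twenty (Appendices A–B) | A scheme of ordinary differential equations that uses the given data (§5) |
| Local well-posedness by weighted energy estimates (§7) | One barrier and one interpolation inequality (§6) |

We use no result from [JLY] or [XZZ], and no kinetic regularity theorem. The auxiliary linear theory of [JLY] is bypassed, not reproved.

Several ideas are borrowed.

* Lemma 1 is a transfer of regularity in the sense of Hörmander [H] and Bouchut [B]. Related proofs by mollification appear in [DMNZ, N].
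* Moser iteration for kinetic equations comes from [PP, GIMV], and tube barriers are familiar from Krylov–Safonov theory [KS].
* The weight in Lemma 5 is a device from [LSU]. The iteration of difference quotients follows [CC, §5.3].
* Oleinik used the method of lines for boundary layers [OS]. The $L^1$ structure of (3) was exploited in [XZ, XZZ].
* From [JLY] we take the barrier profiles near $y=1$, the two identities at the end of §5, and the idea of bounding $w_y$ through an $L^p$ bound for $w_{yy}$.

## 2. Linear estimates

We treat interior and wall points together. The maps
$$T_{z,r}(\tau,\xi,\eta)=(t+r^2\tau,\ x+r^2y\tau+r^3\xi,\ y+r\eta),\qquad z=(t,x,y),$$
preserve (3) but move the wall. In §§2–4 we therefore place the wall at $y=-b$, with $b\ge0$ arbitrary, and set
$$Q_r^\circ=(-r^2,0)\times(-r^3,r^3)\times(-r,r),\qquad Q_r=Q_r^\circ\cap\{y>-b\}.$$
No constant will depend on $b$.

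A *shift* is a vector $h=(h_1,h_2,0)$ with $h_1\le0$. We put $\delta_hf=f(\cdot+h)-f$. In Lemmas 1 and 2 the shift may depend on $y$, and $|h|$ then denotes its supremum.

For possibly vector-valued functions on $Q_R$, the notation $DU=\partial_yJ+G$ means
$$\int_{Q_R}(UD\zeta-J\zeta_y+G\zeta)=0\qquad\text{for all }\zeta\in C_c^\infty(Q_R^\circ).$$
It thus includes zero flux through the wall.

**Chain rule.** If $U,U_y,J,G\in L^2$ and the gradient $\Phi'$ is Lipschitz, then
$$
D\Phi(U)=\partial_y\big(\Phi'(U)\cdot J\big)-(\Phi'(U))_y\cdot J+\Phi'(U)\cdot G. \tag{7}
$$
To see this, mollify in $(t,x)$, which commutes with the equation, and test with $\Phi'(U^\varepsilon)\zeta$. These test functions converge in $L^2$, and their $y$-derivatives converge weakly in $L^2$. Since $J^\varepsilon$ and $G^\varepsilon$ converge strongly, (7) follows.

**Cutoffs.** Given $0<r<R\le1$, let $0\le\chi\le1$ equal $1$ on $Q_{(r+R)/2}$ and vanish near the sides $t=-R^2$, $|x|=R^3$, $|y|=R$. We may take its first derivatives to be $O((R-r)^{-3})$. If $E\ge0$ and $DE=\partial_y\mathcal J-S$ with $E,\mathcal J,S\in L^1(Q_R)$, then
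$$
\int\chi^2S\le\int\big(E\,D(\chi^2)-\mathcal J(\chi^2)_y\big). \tag{8}
$$
Indeed, an additional decreasing cutoff at $t=0$ contributes a term of favorable sign.

Throughout, $\kappa=11/10$.

**Lemma 1.** *Let $\mathbb H=\{t<0,\ y>-b\}$ and $q\in\{1,2\}$. Suppose $f,f_y,J,G\in L^q(\mathbb H)$ vanish outside $Q_1$, and $Df=J_y+G$ in distributions on $\mathbb H$. Put $N=\|f_y\|_q+\|J\|_q+\|G\|_q$. Then*
$$\|\delta_hf\|_q\le CN|h|^{1/3}\qquad(|h|\le1).$$
*If $q=1$, then also $\|f\|_\kappa\le CN$.*

*Proof.* Write $O(\sigma)$ for a function of $L^q$ norm at most $C\sigma N$. For $0<\lambda\le1$ put $Z_1=D$ and $Z_2=\lambda\partial_x$. For $\rho\in C_c^\infty(0,1)$ let
$$M_\rho f=\int\rho(\eta)f(t,x,y+\lambda\eta)\,d\eta .$$
Then $M_\rho f=(\int\rho)f+O(\lambda)$. Averaging the equation gives
$$Z_1M_\rho f+Z_2M_{\eta\rho}f=-\lambda^{-1}M_{\rho'}J+M_\rho G=O(1/\lambda).$$
Choose $\rho$ with $(\int\rho,\int\eta\rho)=(1,0)$, and then with $(0,1)$. We obtain
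$$
Z_if=O(1/\lambda)+Z_1O(\lambda)+Z_2O(\lambda),\qquad i=1,2. \tag{9}
$$

For $\psi\in C_c^\infty((0,1)^2)$ let
$$K_\psi f=\int\psi(\alpha)f(t-\lambda^2\alpha_1,\ x-\lambda^2y\alpha_1-\lambda^3\alpha_2,\ y)\,d\alpha .$$
These operators are bounded on $L^q(\mathbb H)$ uniformly in $\lambda$, and $Z_iK_\psi=K_\psi Z_i=\lambda^{-2}K_{\partial_i\psi}$. Hence (9) gives $Z_iK_\psi f=O(1/\lambda)$ for each $\psi$.

Fix $\psi$ of integral one and put $f_\lambda=K_\psi f$. Since $|y|\le1$ on the support,
$$\nabla f_\lambda=O(\lambda^{-2}),\qquad \partial_\lambda f_\lambda=-\lambda\big(2Z_1K_{\alpha_1\psi}f+3Z_2K_{\alpha_2\psi}f\big)=O(1).$$
Thus $f-f_\lambda=O(\lambda)$ and $\delta_hf=O(\lambda+|h|\lambda^{-2})$. Take $\lambda=|h|^{1/3}$.

Now let $q=1$. Let $S_nf$ be the average of $f(\cdot+e)$ over $e\in2^{-n}([-1,0]^2\times[0,1])$. Then $\|S_nf-f\|_1\le CN2^{-n/3}$, and $\|S_n\|_{L^1\to L^\kappa}\le2^{3n/11}$ by Young's inequality. Therefore
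$$\|S_{n+1}^2f-S_n^2f\|_\kappa=\|(S_{n+1}+S_n)(S_{n+1}-S_n)f\|_\kappa\le CN2^{3n/11-n/3}.$$
This is summable, and $\|S_1^2f\|_\kappa\le C\|f\|_1\le C\|f_y\|_1$. ∎

**Lemma 2.** *Let $0<r<R\le1$, let $U,U_y,P,G\in L^2(Q_R;\mathbb R^n)$, and suppose*
$$DU=\partial_y(aU_y+P)+G,$$
*where $a$ is scalar and $\Lambda^{-2}\le a\le\Lambda^2$. Put $H=|U|+|P|+|G|$.*

(a) *For small shifts, $\|U_y\|_{L^2(Q_r)}+|h|^{-1/3}\|\delta_hU\|_{L^2(Q_r)}\le C\|H\|_{L^2(Q_R)}$.*

(b) *For $p\ge2$, $\ \|U\|_{L^{\kappa p}(Q_r)}^p\le C_\Lambda\, p^4(R-r)^{-6}\int_{Q_R}|U|^{p-2}H^2$.*

(c) *If $H\le K|U|$, then $\|U\|_{L^\infty(Q_r)}\le C\|U\|_{L^2(Q_R)}$.*

*Here $C$ depends on $\Lambda,r,R,n$, and in (c) also on $K$.*

*Proof.* For $L>0$ put
$$\mu=\min(|U|,L)^{p-2},\qquad \Phi(U)=\int_0^{|U|}\sigma\min(\sigma,L)^{p-2}d\sigma .$$
Then $\Phi'(U)=\mu U$, and
$$\Phi(U)\le\mu|U|^2,\qquad(\mu U)_y\cdot U_y\ge\mu|U_y|^2,\qquad|(\mu U)_y|\le p\mu|U_y|.$$
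Let $J=aU_y+P$ and $I=(R-r)^{-6}\int_{Q_R}\mu H^2$. By (7), (8) and Young's inequality,
$$\int\chi^2\mu|U_y|^2\le Cp^2I. \tag{10}$$

For (a), take $p=2$ in (10), and apply Lemma 1 with $q=2$ to $\chi^2U$. Every term of its equation that contains $U_y$ has a factor $\chi$.

For (b), the function $f=\chi^2\Phi(U)$ satisfies
$$Df=\partial_y(\chi^2\mu U\cdot J)-(\chi^2\mu U)_y\cdot J+\chi^2\mu U\cdot G+\Phi(U)D(\chi^2).$$
By (10), Lemma 1 applies with $q=1$ and $N\le Cp^3I$. Let $L\to\infty$, so that $\Phi(U)\uparrow|U|^p/p$.

For (c), iterate (b) with exponents $p_j=2\kappa^j$ and radii $r+2^{-j}(R-r)$. The product $\prod_j(Cp_j^42^{6j})^{1/p_j}$ converges. ∎

## 3. Comparison and decay of oscillation

The following form of Kato's inequality is our only comparison principle for (3).

**Lemma 3.** *Let $w$ be a weak solution on a box and let $\phi>0$ be $C^2$ up to the wall. Fix a sign and put $f=(\pm(\phi-w))_+$. Suppose that*
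$$\pm(D\phi-\phi^2\phi_{yy})\le0\ \text{ a.e. on }\{f>0\},\qquad \pm\phi_y\ge0\ \text{ on the wall}.$$
*Then, for every test function $\zeta\ge0$,*
$$\int\Big(\frac f{w\phi}D\zeta-f_y\zeta_y\Big)\ge0. \tag{11}$$

*Proof.* Put $g=\pm(v-1/\phi)$. Then $\pm(\phi-w)=w\phi g$ and $Dg=\partial_y(\mp w_y)+G$, where $G=\pm\phi^{-2}D\phi$. On $\{g>0\}$ we have $G\le\pm\phi_{yy}$.

Apply (7) with $\Phi(0)=0$ and $\Phi'(g)=\min(g_+/\delta,1)$, and integrate $\phi_{yy}$ by parts. The wall term has the favorable sign, so
$$
\int\Phi(g)D\zeta\ \ge\int(w\phi g)_y\,(\Phi'(g)\zeta)_y\ \ge\int(w\phi g)_y\Phi'(g)\zeta_y-\int_{\{0<g<\delta\}}|(w\phi)_yg_y|\,\zeta .
$$
Let $\delta\to0$. The last integral tends to zero by dominated convergence. ∎

Until the end of §4, $w$ is a weak solution on $Q_1$ with $w_y\in L^2(Q_1)$ and $\Lambda^{-1}\le w\le\Lambda$. Suprema, infima and oscillations are essential ones.

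**Lemma 4.** *There are $\theta,c\in(0,1)$, depending only on $\Lambda$, such that*
$$\operatorname{osc}_{Q_\theta}w\le(1-c)\operatorname{osc}_{Q_1}w.$$

*Proof.* Put $m=\inf_{Q_1}w$, $\omega=\operatorname{osc}_{Q_1}w$ and $\bar z=(-\frac12,-\frac14,\frac12)$.

**Step 1: paths that avoid the wall.** Given $z_*=(t_*,x_*,y_*)$ near $\bar z$ and $z_1=(t_1,x_1,y_1)$ near $0$, let $\gamma$ be the cubic polynomial with
$$(\gamma,\gamma')(t_*)=(x_*,y_*),\qquad(\gamma,\gamma')(t_1)=(x_1,y_1).$$
For $z_*=\bar z$ and $z_1=0$ it is $-2t^2-2t^3$. By continuity there is an absolute $\theta\in(0,\frac1{10})$ such that, whenever $|z_*-\bar z|<2\theta$ and $z_1\in Q_\theta$,
$$|\gamma|,|\gamma'|\le\tfrac34,\qquad|\gamma''|\le5,\qquad\gamma'''<0\qquad\text{on }[t_*,t_1].$$
Since $\gamma'$ is concave, $\gamma'\ge\min(y_*,y_1)>-b$.

**Step 2: a ball where $w$ is almost constant.** For any constant $k$, the function $v-k$ satisfies the equation of Lemma 2 with $a=w^2$ and $P=G=0$. Let $B$ be the Euclidean ball of radius $\theta$ about $\bar z$.

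For fixed $z'\in Q_1^\circ$, the displacement $T_{z,r}z'-z$ consists of a vertical translation of size at most $r$ and a $y$-dependent shift of size $O(r^2)$. For small $r$, Lemma 2(a) therefore gives
$$\int_B|v(T_{z,r}z')-v(z)|^2dz\le C\omega^2r^{4/3}.$$
Integrating in $z'$, we find $z\in B$ with $\|v\circ T_{z,r}-v(z)\|_{L^2(Q_1^\circ)}\le C\omega r^{2/3}$. By Lemma 2(c), the oscillation of $w$ on $T_{z,r}Q_{1/2}^\circ$ is at most $C\omega r^{2/3}$.

Fix $r=r(\Lambda)$ small. We obtain a Euclidean ball $B_{2\rho}(z_*)$ on which $\operatorname{osc}w\le\omega/2$, where $|z_*-\bar z|<2\theta$ and $\rho=\rho(\Lambda)<1/4$. On this ball, either $w\ge m+\omega/4$ throughout or $w\le m+3\omega/4$ throughout.

**Step 3: a barrier along the path.** Fix a Lebesgue point $z_1\in Q_\theta$ of $w$, and take $\gamma$ from Step 1. For $t_*\le t\le t_1$ put
$$\xi=x-\gamma(t),\qquad\eta=y-\gamma'(t),\qquad\psi=\rho^2-e^{M(t-t_*)}\xi^2-\eta^2,\qquad M=2\Lambda^2/\rho^2 .$$
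Note that $D\xi=\eta$ and $D\eta=-\gamma''$. For $a\in[\Lambda^{-2},\Lambda^2]$, on the tube $\{\psi>0\}$,
$$
D\psi-a\psi_{yy}=M(\psi+\eta^2-\rho^2)-2e^{M(t-t_*)}\xi\eta+2\gamma''\eta+2a\le M\psi+C|\eta| .
$$
Hence $\beta=e^{-K(t-t_*)}\psi_+^3$ satisfies
$$
D\beta-a\beta_{yy}\le e^{-K(t-t_*)}\psi_+\big[(3M-K)\psi^2+3C\psi|\eta|-24\Lambda^{-2}\eta^2\big]\le0
$$
for $K=K(\Lambda)$ large. Also $0\le\beta\le1$. On the wall $\eta<0$, so $\beta_y\ge0$ there.

In the first case of Step 2, apply Lemma 3 with the plus sign to $\phi=m+\omega\beta/4$, which takes values in $[\Lambda^{-1},\Lambda]$. The function $f=(\phi-w)_+$ vanishes outside the tube, and the tube stays away from $|x|=1$ and $|y|=1$. We may thus take $\zeta=\zeta(t)$ in (11). It follows that $\iint f/(w\phi)\,dx\,dy$ is nonincreasing in $t$.

For $t$ near $t_*$ the tube lies in $B_{2\rho}(z_*)$, where $f=0$. Hence $f=0$ up to time $t_1$, and
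$$w(z_1)\ge m+c\omega,\qquad c=e^{-K}\rho^6/4.$$
In the second case, the minus sign and $\phi=m+\omega-\omega\beta/4$ give $w(z_1)\le m+(1-c)\omega$. Which case occurs does not depend on $z_1$. ∎

## 4. Smoothness

Subtracting (3) from its translate shows that $U=\delta_hv$ solves
$$
DU=\partial_y(aU_y+P),\qquad a=w(\cdot+h)^2,\qquad P=\delta_h(w^2)\,v_y, \tag{12}
$$
with $|P|\le C|Uv_y|$. So far $v_y$ is only known to be in $L^2$. Small oscillation nevertheless lets us control $P$.

**Lemma 5.** *There is $\varepsilon=\varepsilon(\Lambda)\in(0,1)$ with the following property. If $|v-v_*|\le\varepsilon$ on $Q_1$ for a constant $v_*$, then for $2\le p\le6$, $r<R<1$ and small shifts,*
$$\int_{Q_r}|U|^{p-2}P^2\le C(\Lambda,r,R)\int_{Q_R}|U|^p .$$

*Proof.* Let $\Theta(v)=1+(v-v_*)^2/\varepsilon$. On the range of $v$ we have $1\le\Theta\le2$, $|\Theta'|\le2$ and $\Theta''=2/\varepsilon$. Apply (7) to the bounded pair $(v,U)$ with $\Phi=\Theta(v)|U|^p$. This gives $D\Phi=\partial_y\mathcal J-S$, where
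$$|\mathcal J|\le C|U|^{p-1}(|U_y|+|Uv_y|)$$
and
$$
\begin{aligned}
S&=(\Phi_v)_y\,w^2v_y+(\Phi_U)_y(aU_y+P)\\
&\ge|U|^{p-2}\Big[2\Lambda^{-2}U_y^2-C|U_y||Uv_y|+\big(2\Lambda^{-2}\varepsilon^{-1}-C\big)|Uv_y|^2\Big].
\end{aligned}
$$
The constants $C$ do not depend on $\varepsilon$. For small $\varepsilon$ we get $S\ge\Lambda^{-2}|U|^{p-2}(U_y^2+|Uv_y|^2)$. Now use (8) and Young's inequality. ∎

**Proposition 6.** *There is $r_0=r_0(\Lambda)>0$ such that $\|w\|_{C^k(\overline{Q_{r_0}})}\le C(k,\Lambda)$ for every $k$.*

*Proof.* Apply Lemma 4 and rescale, a number of times depending only on $\Lambda$. We may then assume the hypothesis of Lemma 5. All bounds below are local: they hold on each $Q_r$, $r<1$, with constants depending on $r,k,\Lambda$.

We prove by induction that
$$
\nabla^jv\in L^\infty,\qquad\nabla^jv_y\in L^2\qquad(0\le j\le k). \tag{13}
$$
For $k=0$ this follows from Lemma 2(a). Assume (13) for some $k\ge0$.

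**Step 1: $\nabla^{k+1}v$ and $\nabla^{k+1}v_y$ lie in $L^2$.** Put $g=\nabla^kv$ and $U=\delta_hg$. We claim that $DU=\partial_y(aU_y+P)$, with $a$ as in (12) and
$$
\|P\|_{L^2(Q_r)}\le C\big(|h|+\|U\|_{L^2(Q_R)}\big)\qquad(r<R<1). \tag{14}
$$
For $k=0$ this is Lemma 5.

Let $k\ge1$. For $j<k$, both $\nabla^jw$ and $\partial_y^2\nabla^jw=-D\nabla^jv$ are bounded. Hence so are $\nabla^jw_y$ and $\nabla^jv_y$. The flux of $g$ is
$$\nabla^k(w^2v_y)=w^2g_y+\Psi,$$
where $\Psi$ is a polynomial in the bounded functions $w$, $\nabla^jv$ $(j\le k)$ and $\nabla^jv_y$ $(j<k)$. Thus $P=\delta_h(w^2)g_y+\delta_h\Psi$. Since $|\delta_h(w^2)|\le C|h|$, (14) follows from (13).

Lemma 2(a) and (14) give
$$\|\delta_h^2g\|_{L^2(Q_r)}\le C|h|^{1/3}\big(|h|+\|\delta_hg\|_{L^2(Q_R)}\big).$$
So a local bound $\|\delta_hg\|_2\le C|h|^\sigma$ with $\sigma\le1$ implies a local bound $\|\delta_h^2g\|_2\le C|h|^{\sigma+0.3}$. The identity $\delta_{2h}=2\delta_h+\delta_h^2$ yields
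$$\delta_hg=2^{-n}\delta_{2^nh}g-\sum_{i=0}^{n-1}2^{-i-1}\delta_{2^ih}^2g .$$
Choose $n$ so that $2^n|h|$ is comparable to a small fixed number. Then $\|\delta_hg\|_2\le C|h|^{\min(1,\sigma+0.3)}$, provided $\sigma\ne0.7$.

Starting from $\sigma=0$, we obtain the exponents $0.3$, $0.6$, $0.9$ and $1$. Lemma 2(a) then also gives $\|\delta_hg_y\|_2\le C|h|$. This proves Step 1.

**Step 2: $w_y$ is bounded.** This is done once, when $k=0$. Lemmas 5 and 2(b) give
$$\|\delta_hv\|_{L^{\kappa p}(Q_r)}\le C\|\delta_hv\|_{L^p(Q_R)}\qquad(2\le p\le6).$$
Finitely many applications, together with Step 1, show that $\nabla v\in L^6$. Therefore $\nabla w$ and $w_{yy}=-Dv$ lie in $L^6$.

Let $w^{(n)}$ be the average of $w(\cdot+h)$ over $(h_1,h_2)\in[-4^{-n},0]^2$, and put $f=w^{(n+1)}-w^{(n)}$. For fixed $(t,x)$, the Hölder and Poincaré inequalities on this square give
$$\|f_{yy}\|_{L^6_y}\le C2^{2n/3},\qquad\|f\|_{L^6_y}\le C4^{-n}2^{2n/3}.$$
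On an interval of length $l$,
$$\|f_y\|_\infty\le Cl^{-1/6}\big(l^{-1}\|f\|_6+l\|f_{yy}\|_6\big).$$
Taking $l=2^{-n}$ gives $|f_y|\le C2^{-n/6}$, which is summable. The same inequality bounds $w^{(n_0)}_y$ for a fixed $n_0$. Hence $w_y$ is bounded.

**Step 3: $\nabla^{k+1}v$ is bounded.** For each $(t,x)$-derivative $\partial^\alpha$ of order $k+1$, put
$$U_\alpha=-v^2\partial^\alpha w=\partial^\alpha v+N_\alpha .$$
Here $N_\alpha$ is a polynomial in $w$ and $\nabla^jv$, $j\le k$. By Step 1, $U_\alpha$ and $\partial_yU_\alpha$ lie in $L^2$. Differentiating (4) gives
$$DU_\alpha=\partial_y\big(w^2\partial_yU_\alpha+2ww_yU_\alpha\big)+DN_\alpha .$$
Let $U$ be the vector consisting of all the $U_\alpha$ and the constant $1$. By (13),
$$|DN_\alpha|\le C(1+|\nabla^{k+1}v|)\le C|U|.$$
Since $w_y$ is bounded, Lemma 2(c) bounds $U$. This completes the induction.

All $(t,x)$-derivatives of $w$ are now bounded. The identity $w_{yy}=-D(1/w)$ and interpolation in $y$ bound all remaining derivatives, by induction on the number of $y$-derivatives. ∎

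Applying Proposition 6 to the functions $w\circ T_{z,r}$ proves **Theorem A**. The cylinders extend only backward in time, so the final time $t=T$ is included.

## 5. Proof of Theorem B

From now on the wall is $y=0$. Fix an integer $T\ge1$. Constants may depend on $T$ and on the data.

### 5.1. Uniqueness

Let $w,\phi,f$ be as in Lemma 3 on $(0,T)^2\times[0,y_1]$, where $y_1<1$, $w$ is smooth, and $w,\phi$ are bounded away from zero. Suppose that $f\to0$ in $L^1$ on slices as $t\to0$ and as $x\to0$.

In (11) take $\zeta=(T-t)(y_1-y)$, multiplied by cutoffs at $t=0$, $x=0$ and $x=T$. The errors from the first two cutoffs tend to zero, and the third has the favorable sign. Since $f\ge0$ at the wall, we obtain
$$
\int_{(0,T)^2}\int_0^{y_1}\frac{f}{w\phi}\,(y_1-y)\,dy\,dx\,dt\le T\int_{(0,T)^2}f(t,x,y_1)\,dx\,dt. \tag{15}
$$

Two solutions $w,\phi$ as in Theorem B are smooth by Theorem A, so (15) applies with either sign. Its right side tends to zero as $y_1\to1$. Hence $w=\phi$. It now suffices to construct a solution for $t,x<T$.

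### 5.2. Barriers

We need functions $\underline w(t,y)\asymp F_-$ and $\overline w(t,y)\asymp F_+$, respectively nonincreasing and nondecreasing in $t$, such that
$$\underline w(0,\cdot)\le w_0,w_1\le\overline w(0,\cdot),\qquad \underline w_y(t,0)\ge0\ge\overline w_y(t,0).$$
Their reciprocals $\underline v,\overline v$ must satisfy, for $0<h\le t\le T$,
$$
\frac{\underline v(t)-\underline v(t-h)}h+\underline w_{yy}(t)\ \ge\ 0\ \ge\ \frac{\overline v(t)-\overline v(t-h)}h+\overline w_{yy}(t). \tag{16}
$$

Put $E=e^{2y}F_-$. For every rate, $E'(0)\ge0$ and $EE''$ is bounded. So $\underline w=cE/(1+t)$ works for small $c$.

The rate $F_+=s\ell^{1/2}$ is concave and decreasing in $y$. In this case $\overline w=MF_+$ works for large $M$.

If $F_+=s^m$, take $\overline w=Ms/(1+q)$ with $q=e^{-Kt}s^{1-m}$. Then $\overline w_y<0$, the function $\overline v$ is convex in $t$, and
$$\overline v_t=-\frac{Kq}{Ms},\qquad\overline w_{yy}=\frac{M(m-1)q(2-m+mq)}{s(1+q)^3}\le\frac{2Mq}s .$$
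So large $M$ and $K=2M^2$ work.

### 5.3. The scheme

Let $h=1/n$, and let indices run up to $nT$. Put $x_0=t_0=0$. For $j\ge1$ choose $x_j\in((j-1)h,jh)$ at which $\|\partial_y^2w_0\|_*$ is at most its mean over that interval. Choose $t_i$ in the same way for $w_1$. Set
$$w_{0j}=w_0(x_j,\cdot),\qquad w_{i0}=w_1(t_i,\cdot).$$
For $i,j\ge1$, with $v_{ij}=1/w_{ij}$, solve successively on $[0,1)$
$$
\begin{gathered}
(v_{ij}-v_{i-1,j})+y(v_{ij}-v_{i,j-1})+hw_{ij}''=0,\qquad w_{ij}'(0)=0,\\
\underline w(ih,\cdot)\le w_{ij}\le\overline w(ih,\cdot).
\end{gathered}\tag{17}
$$

We use the classical theorem on lower and upper solutions [DH]. Suppose $\alpha\le\beta$ in $C^2[0,y_1]$, $g$ is continuous between their graphs, and
$$\alpha''\ge g(y,\alpha),\qquad\beta''\le g(y,\beta),\qquad\alpha'(0)\ge0\ge\beta'(0).$$
Then the problem $w''=g(y,w)$, $w'(0)=0$, $w(y_1)=\alpha(y_1)$ has a solution between $\alpha$ and $\beta$.

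By (16) and the bounds on $w_{i-1,j}$ and $w_{i,j-1}$, this applies with $\alpha=\underline w(ih,\cdot)$ and $\beta=\overline w(ih,\cdot)$. Letting $y_1\to1$ and using the Arzelà–Ascoli theorem solves (17).

### 5.4. Variation bounds

If $f\in C^2[0,1)$ and $f'(0)=0$, then
$$
\int_0^{y_1}(y_1-y)\operatorname{sgn}(f)f''\,dy\le|f(y_1)|. \tag{18}
$$
This follows from Taylor's formula for $\sqrt{f^2+\delta^2}$, on letting $\delta\to0$.

Put $A_{ij}=v_{ij}-v_{i-1,j}$ for $i\ge1$, and $B_{ij}=v_{ij}-v_{i,j-1}$ for $j\ge1$. The scheme reads
$$A_{ij}+yB_{ij}+hw_{ij}''=0.$$
Define $A_{0j}$ and $yB_{i0}$, for $i,j\ge1$, by this same relation. By (5) and the choice of sample points,
$$
\sum_{j\ge1}\big(\|A_{0j}\|_*+\|B_{0j}\|_*\big)+\sum_{i\ge1}\big(\|yA_{i0}\|_*+\|yB_{i0}\|_*\big)\le C. \tag{19}
$$

Subtract the relation at $(i-1,j)$ from that at $(i,j)$, and use $B_{ij}-B_{i-1,j}=A_{ij}-A_{i,j-1}$. This gives
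$$(1+y)A_{ij}+hf''=A_{i-1,j}+yA_{i,j-1},\qquad f=w_{ij}-w_{i-1,j}.$$
Multiply by $\operatorname{sgn}A_{ij}=-\operatorname{sgn}f$ and use (18). Since $f(y_1)\to0$ as $y_1\to1$,
$$\|A_{ij}\|_*+\|yA_{ij}\|_*\le\|A_{i-1,j}\|_*+\|yA_{i,j-1}\|_* .$$
Subtracting the relation at $(i,j-1)$ instead gives the same inequality for $B$. These inequalities telescope. By (19), uniformly in $h$,
$$
\sup_i\sum_{j\ge1}\big(\|A_{ij}\|_*+\|B_{ij}\|_*+h\|w_{ij}''\|_*\big)+\sup_j\sum_{i\ge1}\|yB_{ij}\|_*\le C. \tag{20}
$$

### 5.5. Passage to the limit

Let $w^h=w_{ij}$ on the cell $((i-1)h,ih]\times((j-1)h,jh]$. If $f'(0)=0$, integration by parts gives
$$\int_0^{y_1}|f'|^2\le2\sup_{[0,y_1]}|f|\int_0^{y_1}|f''|. \tag{21}$$
So on each set $\{y<y_1\}$ with $y_1<1$, (20) bounds $w^h_y$ in $L^2$ and $1/w^h$ in $BV$. Along a subsequence, $w^h\to w$ almost everywhere and $w_y^h\rightharpoonup w_y$ in $L^2_{\rm loc}$.

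Test (17) and move the differences onto the test function. In the limit we get (4). Thus $w$ is a weak solution between $\underline w$ and $\overline w$, and it is smooth by Theorem A.

By (20) and Fatou's lemma, with the convention $v(0,\cdot)=v_0$,
$$
\begin{gathered}
\int_0^T\|v(t,x)-v(t',x)\|_*dx\le C|t-t'|,\qquad
\int_0^{T-k}\|v(t,x+k)-v(t,x)\|_*dx\le Ck,\\
\int_0^T\|y(v(t,x)-v_1(t))\|_*dt\le Cx .
\end{gathered}
$$
Hence the data are attained in $L^1_{\rm loc}$, and $\sup_t\int_0^T\|\nabla v\|_*dx\le C$. The same bound holds for $w_{yy}=-Dv$.

### 5.6. The remaining bounds in (6)

We use the identities
$$w_y^2=(w^2/2)_{yy}-D\log w,\qquad vw_y^2=(w\log w)_{yy}-(1+\log w)w_{yy}.$$
Multiply the first by $\sigma=s^{-1}\ell^{-3}$ and the second by $\sigma=s\ell^{-2}$. Insert a smooth cutoff $\vartheta(s/\delta)$ that vanishes for $s\le\delta$ and equals $1$ for $s\ge2\delta$. Uniformly in $\delta$,
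$$|(\sigma\vartheta)_{yy}|\le C\sigma/s^2,\qquad w\le Cs\ell^{1/2},\qquad|\log w|\le C\ell .$$

Integrate the first identity in $(t,x,y)$, moving the derivatives on its right side onto the weight. The wall term is bounded. All other integrands, including those on the faces, are $O(s^{-1}\ell^{-2})$, which is integrable.

Integrate the second identity in $(x,y)$ at fixed $t$, integrating its first term by parts twice. The wall term is bounded, and the integrands are $O(1+s|w_{yy}|)$. Letting $\delta\to0$ proves (6). ∎

## 6. Proof of Theorem C

Fix $T$ and $0<y_0<y_1<1$. Choose $\Lambda$ with $\Lambda^{-1}\le w,W\le\Lambda$ for $t,x\le T$ and $y\le y_1$.

**Step 1: $|w-W|\le C\min(t,x)^3$ for $y\le y_0$.** Let $d$ be either of the coordinate functions $t,x$, and put
$$\psi=d+\varepsilon(y-y_0)_+^3,\qquad\varepsilon=\frac{y_0}{24\Lambda^2},\qquad\beta=Me^{Kt}\psi^3 .$$
We have $D(\psi^3)\ge3y\psi^2$ and $0\le(\psi^3)_{yy}\le72\varepsilon\psi^2\mathbf 1_{\{y>y_0\}}$. Hence
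$$D\beta-a\beta_{yy}\ge K\beta\qquad(0\le a\le\Lambda^2).$$
Choose $M\ge1$ so that $\beta\ge\Lambda$ at $y=y_1$, for every $K\ge0$.

Let $\phi=W\mp\beta$ and $f=(\pm(\phi-w))_+$. On $\{f>0\}$, $\phi$ lies between $w$ and $W$. There, for large $K$,
$$
\begin{aligned}
\pm(D\phi-\phi^2\phi_{yy})&=\pm(DW-W^2W_{yy})+(W+\phi)\beta W_{yy}-(D\beta-\phi^2\beta_{yy})\\
&\le Cd^3+C\beta-K\beta\le0 .
\end{aligned}
$$
Also $\phi_y=0$ at the wall.

The function $W-\beta$ need not be positive. We compose it with a smooth nondecreasing function that has a positive lower bound and is the identity on $[\Lambda^{-1},\infty)$. This does not change $f$, and it does not change $\phi$ on $\{f>0\}$.

Now $f=0$ at $y=y_1$, and $f\le|w-W|$ has zero initial and inflow traces. By (15), $f=0$. Thus $|w-W|\le\beta$, which proves Step 1.

**Step 2: interpolation.** Now write $d=\min(t,x)$. Consider $z=(t,x,y)$ with $t,x\le T-1$, $y\le y_0$ and $0<d\le1$. For $r=\frac12(y_1-y_0)\sqrt d$, the set $T_{z,r}Q_1^\circ$ lies in $\{0<t,x<T,\ y<y_1\}$. Proposition 6 gives
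$$|\nabla^3w(z)|\le Cr^{-9}\le Cd^{-9/2}.$$

Let $g$ be the restriction of $w-W$ to the segment of length $l=d^{5/2}$ that starts at $z$ in the positive $t$- or $x$-direction. Along it, $\min(t,x)\in[d,2d]$. Since $T$ is arbitrary, both bounds just proved hold on the segment. Taylor's formula yields
$$|g'(0)|\le C\big(l^{-1}\sup|g|+l^2\sup|g'''|\big)\le Cd^{1/2}.$$

Thus $w-W$ and $\nabla(w-W)$ tend to zero locally uniformly at $\{t=0\}\cup\{x=0\}$. So $w$ and $\nabla w$ are continuous up to these faces. The same follows for $w_{yy}=v^2Dw$ and $w_y=\int_0^yw_{yy}$. ∎

## 7. Return to physical variables

### 7.1. The transformation

Let $u$ be sufficiently regular, with $u|_{Y=0}=0$ and $u_Y=w(t,x,u)>0$. The chain rule gives
$$
\partial_Y\frac{\nabla u}{u_Y}=\frac{\nabla w}w,\qquad\frac{u_{YY}}{u_Y}=w_y,\qquad\partial_Y\frac{u_{YY}}{u_Y}=ww_{yy}. \tag{22}
$$
Since $V_Y=-u_x$, it follows that
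$$
\partial_Y\frac{\mathcal R[u]}{u_Y}=\frac{Dw-w^2w_{yy}}w,\qquad\frac{\mathcal R[u]}{u_Y}\Big|_{Y=0}=-w_y|_{y=0}. \tag{23}
$$

The passage from (1) to (4) needs much less regularity. Let $u\in C\cap W^{1,1}_{\rm loc}$ satisfy the equation and the conditions at $Y=0$ and $Y=\infty$. Assume that $u_Y>0$, that $u_Y,1/u_Y\in L^\infty_{\rm loc}$, and that $u_{YY}\in L^2_{\rm loc}$. For a test function $\zeta$, the function $Z=\zeta(t,x,u)$ has compact support, and
$$Z_t+(uZ)_x+(VZ)_Y=(D\zeta)(t,x,u)+\zeta_y(t,x,u)\,u_{YY}.$$
The left side has integral zero, because $V=0$ at the wall. Substituting $dY=v\,dy$ gives (4). Thus the Crocco transform of such a $u$ is a weak solution.

### 7.2. Proof of the Main Theorem

By (H1), $\bar u(t,x,\cdot)$ maps $[0,\infty)$ onto $[0,1)$. Let $W$ be its Crocco transform. By (H1), (H2) and (23), $W\asymp F$ and $W$ has the properties required in Theorem C. By (H3) and (22),
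$$|\nabla(1/W)|+|W_{yy}|\lesssim1/F .$$
Every rate satisfies $\|1/F\|_*<\infty$, so (5) holds. Theorems A–C, with $F_\pm=F$, give a solution $w\asymp F$ of (3). It is classical up to the faces and smooth for $t,x>0$.

Since $\int_0^1dy/F=\infty$, the relation
$$Y=\int_0^{u(t,x,Y)}v(t,x,y)\,dy \tag{24}$$
defines $u$ on $[0,\infty)^3$, with the required initial and boundary values. By the implicit function theorem, $u$ is $C^1$ there and smooth for $t,x>0$. Moreover $u_Y=w\asymp F(u)$, and $u_{YY}=ww_y$ is continuous. By (23), $\mathcal R[u]=0$ for $t,x>0$, and hence everywhere by continuity.

Differentiating (24) gives $\nabla u=-w\int_0^u\nabla v\,dy$. Therefore
$$\int_0^\infty|\nabla u|\,dY\le\|\nabla v\|_* .$$
With (6), this gives the first two bounds in (2). The others follow from (6), (22), $dY=v\,dy$ and $u_{YYY}/u_Y=ww_{yy}+w_y^2$.

Finally, by §7.1, any other solution in the stated class transforms into a weak solution with the same data and rate. It coincides with $u$ by Theorem B and (24). ∎

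### 7.3. The other main theorems of [JLY]

*Smoothing (their Theorems 1.1 and 1.2).* The solutions in their Theorem 1.2 satisfy (3) with $w,v\in L^\infty_{\rm loc}$ and $\nabla w,w_{yy}\in L^1_{\rm loc}$. By (21) they are weak solutions in our sense, so Theorem A applies. In their Theorem 1.1, $u_Y\in L^\infty_{\rm loc}$ and $u_{YYY}\in L^1_{\rm loc}$, so $u_{YY}\in L^2_{\rm loc}$ by interpolation. That theorem then follows from §7.1, Theorem A and (24).

*Classical solutions in Crocco variables (their Theorem 1.4).* This follows from Theorems A–C as in §7.2, with their extension $w^{(0)}$ as $W$.

*Weak solutions (their Theorems 1.5 and 1.6).* Their hypotheses imply those of Theorem B with $F_-=s^{3/2}$ and $F_+=s\ell^{1/2}$. Theorems A and B and formula (24) give the solution, its smoothness, its uniqueness and the bounds (2) and (6). These bounds put $u$ and $w$ in $W^{1,1}$ on bounded sets, so the data are attained as $W^{1,1}$ traces. Integrating $F_-(u)\lesssim u_Y\lesssim F_+(u)$ gives their remaining estimate $ce^{-CY^2}\le1-u\le C(1+Y)^{-2}$.
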